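\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A note on bounding Eisenstein series by differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Write $E(z,s)$ for the real-analytic Eisenstein series of $PSL_2(\Z)$. We give a short proof of the following estimate.

\begin{theorem}\label{thm:main}
For every compact set $K\subset\mathbb H$ and all $T\geq 1$,
\begin{equation}\label{eq:main}
\max_{z\in K}|E(z,1/2+iT)|\ll_K T^{1/3}\log^2(2T).
\end{equation}
\end{theorem}

This contains the main theorem of Young \cite{Young}, which has $T^{3/8+\varepsilon}$ on the right and rests on the amplified spectral inequality of Iwaniec and Sarnak \cite{IS}. Young's method has been extended to congruence subgroups \cite{HX} and to number fields \cite{Assing}.

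The exponent $1/3$ is also known. Titchmarsh \cite{Titchmarsh} obtained it for Epstein zeta functions of diagonal binary forms. Blomer \cite{Blomer} shortened that argument and extended it to all positive definite binary forms, which gives \eqref{eq:main} with $T^{1/3+\varepsilon}$, and Nordentoft \cite{Nordentoft} made the dependence on $z$ explicit. The point of this note is the proof. All the cancellation comes from the Cauchy--Schwarz inequality and summation by parts. We use no spectral theory, functional equation, Poisson summation, or oscillatory integral. The only result quoted is the classical bound
\begin{equation}\label{eq:zeta}
1/\zeta(1+it)\ll\log|t|\qquad(|t|\geq2),
\end{equation}
for which see \cite[Theorem 6.7]{MV}.

\section{Notation and comparison with the method of Titchmarsh and Blomer}
Let $z=x+iy\in K$, $\Lambda=\Z+\Z z$, $s=\sigma+it$, and $e(u)=e^{2\pi iu}$. Sums over $w,h,k$ run through $\Lambda$, and implied constants may depend on $K$. For $\sigma>1$, the series $E(z,s)$ is by definition the sum of $\frac12y^s|w|^{-2s}$ over the primitive vectors of $\Lambda$, so
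\begin{equation}\label{eq:Epstein}
2\zeta(2s)y^{-s}E(z,s)=\sum_{w\neq0}|w|^{-2s}.
\end{equation}
Since $K$ is compact, we have, for $R>0$ and $\xi\in\C$,
\begin{equation}\label{eq:lattice}
\sum_{|w|\leq R}1\asymp1+R^2,\qquad
\sum_{w\neq0}|w|^{-3}\ll1,\qquad
|\re\xi|+|\re(z\xi)|\asymp|\xi|.
\end{equation}
For a real harmonic function $\phi(w)$, put $\phi'=2\,\partial\phi/\partial w$. Then $\phi'$ is holomorphic, and the derivative of $\phi$ along a vector $v\in\C$ is $\re(v\phi')$. For example, $(\log|w|)'=1/w$.

Blomer's argument \cite[Section 2]{Blomer} truncates \eqref{eq:Epstein} by an approximate functional equation, removes the weights, and applies Weyl differencing. It then cuts each differenced sum into boxes, bounds a Hessian determinant from below, and quotes Titchmarsh's two-dimensional second derivative test. We borrow the differencing step, including the length of the shifts, and replace the rest by two devices.

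First, we insert alternating signs into \eqref{eq:Epstein}, as in Euler's series for $(1-2^{1-s})\zeta(s)$. A first derivative test (Lemma \ref{lem:first}) then both continues and truncates the series. Second, we keep the smooth weights and difference once more, after which the same test applies again. In one variable, passing from the first derivative test to the second by differencing is a known idea; we recall it from Tao's notes \cite{Tao}. It works easily here because $\log|w|$ is harmonic, so that the gradient of each differenced phase is a single rational function whose size can be read off its factors. Harmonicity of the phase is also used, within a stationary phase analysis, by Gao, Li, and Qi \cite[Section 4]{GLQ}.

\section{Preliminary estimates}
Let $X\geq1$. For a function $F$ supported in $|w|\leq3X$, and $h\in\Lambda$, set
\begin{equation}
M(F)=X^{-2}\Big|\sum_wF(w)\Big|,\qquad F_h(w)=F(w+h)\overline{F(w)}.
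\end{equation}
We begin with the differencing inequality of Weyl and van der Corput.

\begin{lemma}\label{lem:diff}
If $F\ll1$ and $0<H\leq X$, then
\begin{equation}
M(F)^2\ll H^{-2}\Big(1+\sum_{0<|h|\leq H}M(F_h)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The set $B=\{b\in\Lambda:|b|\leq H/2\}$ has $|B|\gg H^2$ elements. In the identity
$|B|\sum_wF(w)=\sum_w\sum_{b\in B}F(w+b)$,
only $O(X^2)$ values of $w$ contribute. Cauchy--Schwarz therefore gives
\[
|B|^2M(F)^2\ll X^{-2}\sum_w\Big|\sum_{b\in B}F(w+b)\Big|^2
\leq\sum_{b,b'\in B}M(F_{b-b'})\leq|B|\sum_{|h|\leq H}M(F_h).
\]
The term $h=0$ of the last sum is $O(1)$.
\end{proof}

Call a smooth function \emph{flat} if its partial derivatives of each order $j\geq0$ are $O_j(X^{-j})$. Sums, products, conjugates, and translates of flat functions are flat. If $f$ is flat, then so is $X(f(w-v)-f(w))$ for $v\ll1$, and so is $1/f$ when $|f|\gg1$. A \emph{weight} is a flat function on $\C$ supported in the annulus $X\leq|w|\leq3X$. If $W$ is a weight, then so is $W_h$, uniformly in $h$.

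\begin{lemma}\label{lem:first}
Let $W$ be a weight and $\delta>0$. Suppose that on $X/2<|w|<4X$ the function $\phi$ is real and harmonic, with
\begin{equation}\label{eq:hyp}
|\phi'|\asymp\delta,\qquad\text{and}\qquad|\re(v\phi')|\leq2/3\quad\text{for }v\in\{1,z\}.
\end{equation}
Then $M(We(\phi))\ll(\delta X)^{-3}$.
\end{lemma}

This is a smooth two-dimensional form of the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}, and the proof uses the same idea.

\begin{proof}
By \eqref{eq:lattice} and \eqref{eq:hyp} we have $\delta\ll1$. The claim is thus trivial for bounded $X$, and we assume that $X$ is large. By Cauchy's estimates, $\phi'/\delta$ is flat within distance $X/5$ of the annulus $X\leq|w|\leq3X$. For $w$ within distance $X/10$ of that annulus, and $v\in\{1,z\}$, put
\[
\theta_v(w)=\phi(w+v)-\phi(w)=\int_0^1\re\big(v\phi'(w+uv)\big)\,du,
\qquad d_v=e(\theta_v)-1.
\]
Then $\theta_v/\delta$ is flat and $|\theta_v|\leq2/3$. Also $\theta_v=\re(v\phi')+O(\delta/X)$, so $|\theta_1|+|\theta_z|\asymp\delta$ by \eqref{eq:lattice}. Since $(e(u)-1)/u$ is smooth and nonzero on $[-2/3,2/3]$, it follows that $d_v/\delta$ is flat and $|d_1|+|d_z|\asymp\delta$. Hence the functions
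\[
a_v=\frac{\delta\,\overline{d_v}}{|d_1|^2+|d_z|^2}
\]
are flat. They satisfy $a_1d_1+a_zd_z=\delta$, that is,
\[
e(\phi(w))=\frac1\delta\sum_{v\in\{1,z\}}a_v(w)\big[e(\phi(w+v))-e(\phi(w))\big].
\]
Multiplying by $W$ and summing by parts, we find
\[
M(We(\phi))=\frac{M(W^*e(\phi))}{\delta X},\qquad
W^*(w)=X\sum_{v\in\{1,z\}}\big[(Wa_v)(w-v)-(Wa_v)(w)\big].
\]
The function $W^*$ is flat and is supported within distance $O(1)$ of the support of $W$, so the step can be repeated. We perform it three times and bound the last sum trivially.
\end{proof}

\section{Continuation via alternating sums}
Fix a smooth function $V\geq0$, supported in $[1,3]$, such that $\sum_XV(r/X)=1$ for $r>0$, where $X$ runs through the numbers $2^j$ with $j\in\Z$. Let $\ell$ run through the three nonzero $\R$-linear maps $\C\to\R$ with $\ell(1),\ell(z)\in\{0,1/2\}$. Thus $e(\ell(m+nz))$ is $(-1)^m$, $(-1)^n$, or $(-1)^{m+n}$. Define the finite sums
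\begin{equation}
S_\ell(X,s)=\sum_{w\neq0}V(|w|/X)\,e(\ell(w))\,|w|^{-2s}.
\end{equation}
Nonzero lattice points have $|w|\gg1$, so these sums vanish unless $X\gg1$. For $X\geq1$ and $0<\sigma<2$ we have
\begin{equation}\label{eq:SM}
|S_\ell(X,s)|=X^{2-2\sigma}M(We(\phi)),
\end{equation}
with the weight and harmonic phase
\begin{equation}\label{eq:phase}
W(w)=V(|w|/X)\,|w/X|^{-2\sigma},\qquad\phi(w)=\ell(w)-\frac t\pi\log|w|.
\end{equation}
Put $C=4\max_{z\in K}(1+|z|)$.

\begin{lemma}\label{lem:tail}
In the strip $0<\sigma<2$ we have
\begin{equation}\label{eq:tail}
S_\ell(X,s)\ll X^{-1}\qquad\text{for }X\geq\max(1,C|t|),
\end{equation}
and, as an identity of meromorphic functions,
\begin{equation}\label{eq:expansion}
2(4^{1-s}-1)\zeta(2s)y^{-s}E(z,s)=\sum_\ell\sum_XS_\ell(X,s).
\end{equation}
\end{lemma}

\begin{proof}
If $X\geq C|t|$, $|w|>X/2$, and $v\in\{1,z\}$, then
\[
|\re(v\phi'(w))-\ell(v)|\leq\frac{|tv|}{\pi|w|}\leq\frac1{2\pi}<\frac16.
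\]
The larger of $|\re\phi'|$ and $|\re(z\phi')|$ therefore lies in $[1/3,2/3]$. So Lemma \ref{lem:first} applies with $\delta=1$, and \eqref{eq:SM} gives \eqref{eq:tail}.

The sum $\sum_\ell e(\ell(w))$ equals $3$ on $2\Lambda$ and $-1$ on the rest of $\Lambda$. For $\sigma>1$ the right side of \eqref{eq:expansion} is thus $4\sum_{w\neq0}|2w|^{-2s}-\sum_{w\neq0}|w|^{-2s}$, which equals the left side by \eqref{eq:Epstein}. By \eqref{eq:tail}, the right side converges locally uniformly in the whole strip, and the identity extends by analytic continuation.
\end{proof}

\section{An upper bound for the dyadic sums}
\begin{lemma}\label{lem:dyadic}
If $T\geq1$ and $1\leq X\leq CT$, then
\begin{equation}
S_\ell(X,1/2+iT)\ll T^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=We(\phi)$, with $W$ and $\phi$ as in \eqref{eq:phase} at $s=1/2+iT$. By \eqref{eq:SM}, we must show that $M(F)\ll T^{1/3}/X$.

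Take $h,k\in\Lambda$ with $0<|h|,|k|\leq X/8$, and write $\Delta_h\phi(w)=\phi(w+h)-\phi(w)$. Then $F_h$ is a weight times $e(\Delta_h\phi)$, and $(F_h)_k$ is a weight times $e(\Delta_k\Delta_h\phi)$. As $\phi'$ differs from $-T/(\pi w)$ by a constant,
\begin{equation}\label{eq:gradients}
(\Delta_h\phi)'=\frac{Th}{\pi w(w+h)},\qquad
(\Delta_k\Delta_h\phi)'=-\frac{Thk\,(2w+h+k)}{\pi w(w+h)(w+k)(w+h+k)}.
\end{equation}
On $X/2<|w|<4X$, every factor involving $w$ has modulus $\asymp X$. Hence
\[
|(\Delta_h\phi)'|\asymp\delta,\qquad|(\Delta_k\Delta_h\phi)'|\asymp\frac{\delta|k|}{X},
\qquad\text{where}\quad\delta=\frac{T|h|}{X^2}.
\]
So there is a constant $c\in(0,1/8]$, depending only on $K$, such that Lemma \ref{lem:first} applies to $F_h$ whenever $\delta\leq c$, and to $(F_h)_k$ whenever $\delta|k|/X\leq c$.

If $\delta\leq c$, then since $X\leq CT$ we obtain
\[
M(F_h)\ll(\delta X)^{-3}=\Big(\frac X{T|h|}\Big)^3\ll|h|^{-3}.
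\]
If $\delta>c$, put $L=c^2X/\delta$, which is at most $X/8$. For $0<|k|\leq L$, Lemma \ref{lem:first} gives $M((F_h)_k)\ll(\delta|k|)^{-3}\ll|k|^{-3}$. These bounds sum to $O(1)$ by \eqref{eq:lattice}, so Lemma \ref{lem:diff}, applied to $F_h$, shows that $M(F_h)\ll1/L\ll\delta/X$. In both cases,
\begin{equation}\label{eq:second}
M(F_h)\ll\frac1{|h|^3}+\frac{T|h|}{X^3}\qquad(0<|h|\leq X/8).
\end{equation}

Now apply Lemma \ref{lem:diff} to $F$, with $H=X/(8T^{1/3})$. By \eqref{eq:second} and \eqref{eq:lattice},
\[
M(F)^2\ll H^{-2}\Big(1+\frac{TH^3}{X^3}\Big)\ll\frac{T^{2/3}}{X^2}.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The estimate \eqref{eq:second} takes the place of the second derivative test in \cite{Titchmarsh} and \cite{Blomer}. It depends on keeping the weights smooth: this allows three summations by parts, and so makes the sum over the shifts $k$ converge.

\section{Completion of the proof}
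Take $s=1/2+iT$ in \eqref{eq:expansion}. The terms with $X<1$ contribute $O(1)$ trivially, and those with $X>CT$ contribute $O(1)$ by \eqref{eq:tail}. There remain $O(\log(2T))$ terms, each of which is $O(T^{1/3})$ by Lemma \ref{lem:dyadic}. Since $|4^{1-s}|=2$, we have $|4^{1-s}-1|\geq1$. Using \eqref{eq:zeta}, we conclude that
\begin{equation}
|E(z,1/2+iT)|\ll\frac{T^{1/3}\log(2T)}{|\zeta(1+2iT)|}\ll T^{1/3}\log^2(2T),
\end{equation}
uniformly for $z\in K$. This proves Theorem \ref{thm:main}. \qed

\end{document}
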